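\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\LF}{\ensuremath{\mathsf{LF}}}
\newcommand{\LLFP}{\ensuremath{\mathsf{LLF}_{\mathcal P}}}
\newcommand{\LLFH}{\ensuremath{\mathsf{LLF}^{\mathsf h}_{\mathcal P}}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Kind}{\mathsf{Kind}}
\newcommand{\sig}{\ \mathsf{sig}}
\newcommand{\Pd}{\mathcal P}
\newcommand{\Lk}{\mathcal L}
\newcommand{\Un}{\mathcal U}
\newcommand{\of}{{:}}
\newcommand{\reds}{\twoheadrightarrow}
\newcommand{\rn}[1]{\textup{(#1)}}
\newcommand{\Rule}[3]{\dfrac{#2}{#3}\,\rn{#1}}

\begin{document}

\title[A short metatheory for \LLFP]{\LLFP: A Short Metatheory using Simple Types
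and Side Conditions as Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honsell, Liquori, Maksimovi\'c and Scagnetto derive \emph{confluence},
\emph{strong normalisation} and \emph{subject reduction} for their Lax
Logical Framework \LLFP\ by encoding its derivations in \LF\ and decoding
them again. We give short direct proofs, which assume nothing about the
external predicates. We obtain strong normalisation in full, and confluence
for all well-typed expressions. The rest of the published statement is
false: confluence fails on raw terms, and subject reduction fails for
well-behaved predicates, even if one considers only normal forms. We prove
instead that every reduct keeps its type in an extension of \LLFP\ in which a
lock records its side condition in the context. This extension has all three
properties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
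\tableofcontents

\section{Introduction}

\begin{flushright}
\emph{``Whatever Logic is good enough to tell me is worth writing down,''
said the Tortoise.}\\ Lewis Carroll
\end{flushright}
\medskip

In this paper we simplify and correct the metatheory of the \emph{Lax Logical
Framework} \LLFP\ of \cite{HLMS}. That system adds to \LF\ \cite{HHP} a
\emph{lock} $\Lk_\varphi[\cdot]$ and an \emph{unlock} $\Un_\varphi[\cdot]$ for
each side condition $\varphi$. A term can be unlocked if an external oracle
confirms $\varphi$, or if the unlock is \emph{guarded} by an enclosing lock.

The main result of \cite{HLMS} consists of its Theorems 4.1--4.3: confluence,
strong normalisation and subject reduction. The argument there translates
derivations into \LF, extends the signature along the way, singles out a class
of ``good'' \LF\ judgements, and translates those back. We need none of these
steps. Write $\vdash$ for derivability in \LLFP. Write $\Vdash$ for
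derivability in the extension \LLFH\ of Section~\ref{sec:systems}, which has
the same expressions and reductions, but checks the body of a lock under the
\emph{hypothesis} $\varphi$.

\begin{thm}[Main theorem]\label{thm:main}
Let the predicates be arbitrary, and let $T$ be a kind, a family or an object.
Suppose that $\Gamma\vdash_\Sigma T:A$, or more generally that
$\Gamma\Vdash_\Sigma T:A$. Then:
\begin{enumerate}
\item any two reducts of $T$ have a common reduct;
\item $T$ is strongly normalising;
\item every reduct $T'$ of $T$ satisfies $\Gamma\Vdash_\Sigma T':A$, and if
$\Gamma\vdash_\Sigma T':B$ then $B$ is convertible to $A$.
\end{enumerate}
\end{thm}

Item (2) is Theorem 4.2 of \cite{HLMS} at full strength. Items (1) and (3)
\emph{fall short of the printed Theorems 4.1 and 4.3, because those statements
are false}. The former asserts confluence with no typing hypothesis. The
latter asserts $\Gamma\vdash_\Sigma T':A$ whenever the predicates are
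well-behaved. Section~\ref{sec:cases} refutes both.

\medskip
To summarise, we:
\begin{enumerate}
\item prove strong normalisation and typed confluence of \LLFP\ from one
translation of \emph{expressions} into the simply typed $\lambda$-calculus;
\item exhibit a well-typed \LLFP\ term whose only reduct is normal and has no
type;
\item prove subject reduction for \LLFH\ from one substitution lemma.
\end{enumerate}

\subsection{Related work}
The closest work is \cite{HLMS} itself and its predecessor \cite{OLF}. The
latter treats the system without guarded unlocks. It obtains normalisation by
erasing locks into \LF, and confluence from Newman's Lemma, as we do.
Canonical variants, which have no reduction relation, appear in \cite{MSCS}.
A Coq implementation is given in \cite{Coq}, and a further generalisation in
\cite{LFplus}. We know of no earlier record of the failure of subject
reduction.

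The techniques below are borrowed. Translating dependent into simple types
while keeping the annotations is the method of \cite{HHP}. Our lock rules are
a dependent form of the sealing rules of Shikuma and Igarashi \cite{SI}, who
build on work of Tse and Zdancewic. Related uses of contexts occur in
Fitch-style modal calculi \cite{Clouston} and in the context restrictions of
\cite{CCHM}. The view of a lock as an abstraction over evidence is already
central to \cite{HLMS,Coq}; \LLFH\ expresses it without evidence terms.
Proving a substitution lemma first for renamings follows \cite{GM}. Our
non-confluent term is a variant of Klop's \cite{Klop}; see also the elementary
treatment by Curien and Hardin \cite{CH}.

\subsection{Some methodological remarks on guarded unlocks}
To type a guarded occurrence of $\Un_\varphi[N]$, \LLFP\ replaces it by a
fresh variable, and so forgets which term the variable stands for. With
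dependent types, such a replacement can destroy typability. The proof of the
Invertibility Theorem of \cite{HLMS} takes for granted that it does not. If
$\varphi$ is written in the context, the unlock can be typed where it stands.
Weakening, substitution, conversion of contexts and the discharge of a side
condition then become instances of one lemma.

We use no result of \cite{HLMS} and no metatheory of \LF. We rely on three
classical facts only.
\begin{itemize}
\item The simply typed $\lambda$-calculus with products is strongly
normalising for $\beta$-steps and projections \cite[Ch.~6]{GLT}.
\item Newman's Lemma: a terminating, locally confluent relation is confluent
\cite[Ch.~3]{Bar}.
\item Distinct variables are not $\beta$-convertible in the untyped
$\lambda$-calculus, by the Church--Rosser theorem \cite[Ch.~3]{Bar}. This is
needed only for a counterexample.
\end{itemize}

\section{The systems \LLFP\ and \LLFH}\label{sec:systems}

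The two systems share the following grammar, in which $\Pd$ ranges over
external predicates on judgements.
\[
\begin{array}{lrcl}
\text{Kinds} & K &::=& \Type \mid \Pi x\of\sigma.K\\
\text{Families} & \sigma,\tau,\rho &::=& a \mid \Pi x\of\sigma.\tau \mid
  \sigma\,N \mid \Lk_\varphi[\rho]\\
\text{Objects} & M,N,S &::=& c \mid x \mid \lambda x\of\sigma.M \mid M\,N \mid
  \Lk_\varphi[M] \mid \Un_\varphi[M]\\
\text{Side conditions} & \varphi,\psi &::=& \Pd(S\of\sigma)
\end{array}
\]
Thus $\Lk_{\Pd(S\of\sigma)}$ is the operator $\Lk^{\Pd}_{S,\sigma}$ of
\cite{HLMS}, and likewise for $\Un$. The letters $T,A,B$ range over
\emph{expressions}, that is, kinds, families and objects. The letter $u$
ranges over constants and variables, and $s$ over $\Type$ and a formal symbol
$\Kind$. We write $\Gamma\vdash K:\Kind$ for the judgement $\Gamma\vdash K$ of
\cite{HLMS}, which lets us merge rules that differ only in their level. The
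sign $=$ denotes identity up to renaming of bound variables.

A step $T\to T'$ contracts one redex
\[
(\lambda x\of\sigma.M)\,N\to M[N/x]
\qquad\text{or}\qquad
\Un_\varphi[\Lk_\varphi[M]]\to M
\]
anywhere in $T$, including annotations and side conditions. We write $\reds$
for the reflexive and transitive closure of $\to$, and $\simeq$ for the
equivalence it generates on raw expressions. Side conditions are convertible
if they have the same predicate and convertible components. These relations
are stable under substitution, and $N\to N'$ implies $T[N/x]\reds T[N'/x]$.

\begin{lem}[Injectivity]\label{lem:inj}
Convertible kinds or families have the same outermost constructor, and their
corresponding components are convertible.
\end{lem}
\begin{proof}
Only objects are redexes. So each step of the conversion keeps the outermost
constructor and takes place inside one component.
\end{proof}

\begin{figure}[t]
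\small
\textsf{Common rules} (in \LLFH, read $\Vdash$ for $\vdash$)
\begin{gather*}
\dfrac{}{\emptyset\sig}\qquad
\dfrac{\emptyset\vdash_\Sigma A:s\quad u\text{ a fresh constant}}{\Sigma,u\of A\sig}\qquad
\dfrac{\Sigma\sig}{\vdash_\Sigma\emptyset}\qquad
\dfrac{\Gamma\vdash\sigma:\Type\quad x\text{ fresh}}{\vdash\Gamma,x\of\sigma}\\[2mm]
\Rule{Type}{\vdash\Gamma}{\Gamma\vdash\Type:\Kind}\qquad
\Rule{Decl}{\vdash_\Sigma\Gamma\quad u\of A\in\Sigma\cup\Gamma}{\Gamma\vdash_\Sigma u:A}\\[2mm]
\Rule{Pi}{\Gamma,x\of\sigma\vdash A:s}{\Gamma\vdash\Pi x\of\sigma.A:s}\qquad
\Rule{Abs}{\Gamma,x\of\sigma\vdash M:\tau}{\Gamma\vdash\lambda x\of\sigma.M:\Pi x\of\sigma.\tau}\\[2mm]
\Rule{App}{\Gamma\vdash T:\Pi x\of\sigma.A\quad\Gamma\vdash N:\sigma}{\Gamma\vdash T\,N:A[N/x]}\qquad
\Rule{Conv}{\Gamma\vdash T:A\quad\Gamma\vdash B:s\quad A\simeq B}{\Gamma\vdash T:B}
\end{gather*}
\textsf{Rules of \LLFP\ only}
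\begin{gather*}
\Rule{FLock}{\Gamma\vdash\rho:\Type\quad\Gamma\vdash S:\sigma}{\Gamma\vdash\Lk_\varphi[\rho]:\Type}\qquad
\Rule{OLock}{\Gamma\vdash M:\rho\quad\Gamma\vdash S:\sigma}{\Gamma\vdash\Lk_\varphi[M]:\Lk_\varphi[\rho]}\\[2mm]
\Rule{Top}{\Gamma\vdash M:\Lk_\varphi[\rho]\quad\Pd(\Gamma\vdash_\Sigma S:\sigma)}{\Gamma\vdash\Un_\varphi[M]:\rho}\\[2mm]
\Rule{FGuard}{\Gamma,x\of\tau\vdash\Lk_\varphi[\rho]:\Type\quad\Gamma\vdash N:\Lk_\psi[\tau]\quad\varphi\simeq\psi}
 {\Gamma\vdash\Lk_\varphi[\rho[\Un_\psi[N]/x]]:\Type}\\[2mm]
\Rule{OGuard}{\Gamma,x\of\tau\vdash\Lk_\varphi[M]:\Lk_\varphi[\rho]\quad\Gamma\vdash N:\Lk_\psi[\tau]\quad\varphi\simeq\psi}
 {\Gamma\vdash\Lk_\varphi[M[\Un_\psi[N]/x]]:\Lk_\varphi[\rho[\Un_\psi[N]/x]]}
\end{gather*}
\textsf{Rules of \LLFH\ only}
\begin{gather*}
\Rule{FLock$^{\mathsf h}$}{\Gamma,\varphi\Vdash\rho:\Type\quad\Gamma,\varphi\Vdash S:\sigma}{\Gamma\Vdash\Lk_\varphi[\rho]:\Type}\qquad
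\Rule{OLock$^{\mathsf h}$}{\Gamma,\varphi\Vdash M:\rho\quad\Gamma,\varphi\Vdash S:\sigma}{\Gamma\Vdash\Lk_\varphi[M]:\Lk_\varphi[\rho]}\\[2mm]
\dfrac{\Vdash\Gamma}{\Vdash\Gamma,\varphi}\qquad
\Rule{Unlock}{\Gamma\Vdash M:\Lk_\varphi[\rho]\quad\Gamma\Vdash\varphi}{\Gamma\Vdash\Un_\varphi[M]:\rho}\qquad
\Rule{Assumed}{\Vdash\Gamma\quad\psi\in\Gamma\quad\psi\simeq\varphi}{\Gamma\Vdash\varphi}\\[2mm]
\Rule{Certified}{\begin{array}{c}
 \Vdash_{\Sigma_0}\Gamma_0\qquad\Pd(\Gamma_0\vdash_{\Sigma_0}S_0:\sigma_0)\qquad
 \Sigma_0\subseteq\Sigma\qquad\Vdash_\Sigma\Gamma\\
 \Gamma\Vdash_\Sigma x\theta:\tau\theta\ \text{ for all }x\of\tau\in\Gamma_0\qquad
 \varphi\simeq\Pd(S_0\theta\of\sigma_0\theta)\end{array}}{\Gamma\Vdash_\Sigma\varphi}
\end{gather*}
\caption{The two type systems. Throughout, $\varphi=\Pd(S\of\sigma)$. In
\rn{Certified}, $\theta$ is a simultaneous substitution and $\Gamma_0$
contains no side conditions.}\label{fig:rules}
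\end{figure}

Figure~\ref{fig:rules} gives the rules, with the signature $\Sigma$ omitted
where it plays no role. Their instances must respect the grammar: objects are
classified by families, families by kinds, and kinds by $\Kind$. As usual,
judgements are well scoped, and the names of declared variables are
immaterial. In particular, the variable $x$ of a guarded rule is not free in
$\varphi$.

A context of \LLFH\ may contain side conditions as well as declarations. The
judgement $\Gamma\Vdash\varphi$ says that, up to conversion, $\varphi$ is
either assumed or a well-typed instance of a positive answer of the oracle. It
is therefore closed under conversion of $\varphi$.

The following notion is not needed for Theorem~\ref{thm:main}.

\begin{defi}[Well-behaved predicates, \cite{OLF,HLMS}]\label{def:wb}
A predicate is \emph{well-behaved} if the judgements
$\Gamma\vdash_\Sigma S:\sigma$ that it accepts are closed under
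(a) passing to a valid signature or context which contains the given valid
one, (b) substituting for a declared variable an object of its type, and
(c) reducing $S$ or $\sigma$.
\end{defi}

\section{Encoding \LLFP}\label{sec:enc}

\subsection{Encoding in the simply typed $\lambda$-calculus}
We use the Church-style calculus with products and one base type $\iota$. Put
$t\triangleright t'=\pi_2\langle t,t'\rangle$. This term reduces to $t'$. It
is typed exactly when $t$ and $t'$ are, and then it has the type of $t'$.
Define the \emph{skeleton} of a family by
\[
|a|=|\sigma\,N|=\iota,\qquad
|\Pi x\of\sigma.\tau|=|\sigma|\to|\tau|,\qquad
|\Lk_\varphi[\rho]|=|\rho|.
\]
Skeletons are invariant under substitution and, by Lemma~\ref{lem:inj}, under
conversion. Let $(\cdot)^*$ fix variables, constants, $\Type$ and $\Kind$, all
read as variables of the target calculus, and put
\begin{gather*}
(\Pi x\of\sigma.T)^*=(\lambda x\of\sigma.T)^*=\sigma^*\triangleright\lambda x\of|\sigma|.T^*,
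\qquad (M\,N)^*=M^*N^*,\qquad (\sigma\,N)^*=N^*\triangleright\sigma^*,\\
(\Lk_{\Pd(S\of\sigma)}[T])^*=(\Un_{\Pd(S\of\sigma)}[T])^*
 =\langle S^*,\sigma^*\rangle\triangleright T^*.
\end{gather*}
By induction on $T$ we have $(T[N/x])^*=T^*[N^*/x]$.

\begin{lem}[Simulation]\label{lem:sim}
If $T\to T'$, then $T^*$ reduces to $T'^*$ in at least one step.
\end{lem}
\begin{proof}
A $\beta$-contraction becomes a projection followed by a $\beta$-contraction.
The contraction of $\Un_\varphi[\Lk_\varphi[M]]$ becomes two projections. For
a step inside a component, use induction: the translation of each component
occurs exactly once in the defining clause, and the labels $|\sigma|$ do not
change.
\end{proof}

Given $\Sigma$ and $\Gamma$, assign the simple type $|\sigma|$ to each
constant or variable declared of type $\sigma$. Assign $\iota$ to family
constants, to $\Type$ and to $\Kind$, and ignore the side conditions listed in
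$\Gamma$. Call $T$ \emph{simple} if $T^*$ is typed under this assignment.

\begin{lem}[Simple typing]\label{lem:simple}
In a derivable judgement of either system, each kind or family declared in
$\Sigma$ or $\Gamma$ is simple under the declarations preceding it. If the
judgement asserts $T:A$, then $T$ and $A$ are simple, and if $T$ is an object
then $T^*$ has type $|A|$.
\end{lem}
\begin{proof}
We make two observations.
\begin{enumerate}
\item[(i)] A compound expression, other than an application of objects, is
simple exactly when all its components are. Here the components include those
of a subscript, and the body of a binder is taken in the extended context.
Moreover $(\Lk_\varphi[M])^*$ and $(\Un_\varphi[M])^*$ have the type of $M^*$.
\item[(ii)] If $N^*$ has type $|\tau|$, then substituting $N$ for $x\of\tau$
preserves simplicity and the types of translations.
\end{enumerate}
Now argue by induction on the derivation. The claim about declarations is
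inherited from a premise. This also settles \rn{Type} and \rn{Decl}. The rules
\rn{Pi} and \rn{Abs} and the four lock rules follow from (i), and \rn{Conv}
from the invariance of skeletons.

In \rn{App}, $A$ is simple by (i), so $A[N/x]$ is simple by (ii). If $T$ is a
family, $T\,N$ is simple by (i). If $T$ is an object, $T^*$ has type
$|\sigma|\to|A|$, so $T^*N^*$ has type $|A|=|A[N/x]|$.

In \rn{Top} and \rn{Unlock}, the classifier $\Lk_\varphi[\rho]$ is simple. By
(i), so are $S$, $\sigma$ and $\rho$, and $(\Un_\varphi[M])^*$ has type
$|\Lk_\varphi[\rho]|=|\rho|$. In the guarded rules, the same reasoning shows
that $(\Un_\psi[N])^*$ has type $|\tau|$. The conclusion comes from the first
premise by substituting $\Un_\psi[N]$ for $x$, so (ii) applies.
\end{proof}

\subsection{Encoding in \LLFH}
Here the encoding is the identity. To verify it we need three lemmas about
\LLFH. The letter $J$ stands for either $T:A$ or $\varphi$.

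\begin{lem}[Inversion]\label{lem:inv}\leavevmode
\begin{enumerate}
\item A derivation of $\Gamma\Vdash_\Sigma J$ contains a derivation of the
validity of each prefix of $\Sigma$ and of $\Gamma$. Hence, for each
declaration $u\of A$, it contains a derivation of $A:s$ under the entries
preceding $u$.
\item A derivation of $\Gamma\Vdash T:A$ ends with the unique rule for the
outermost constructor of $T$, followed by uses of \rn{Conv}. That rule
concludes $\Gamma\Vdash T:A_0$ for some $A_0\simeq A$.
\end{enumerate}
\end{lem}
\begin{proof}
Both parts are inductions on the derivation. For (1), every rule concluding
$\Gamma\Vdash J$ has a premise whose context is $\Gamma$ or extends it, and
signatures and contexts are validated one entry at a time. For (2), inspect
the rules.
\end{proof}

Let $\Delta$ be a valid context. A substitution $\theta$ is a \emph{map}
$\Delta\to\Gamma$ if $\Delta\Vdash x\theta:\sigma\theta$ for all
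$x\of\sigma\in\Gamma$, and $\Delta\Vdash\varphi\theta$ for all
$\varphi\in\Gamma$.

\begin{lem}[Substitution]\label{lem:sub}
If $\Gamma\Vdash_\Sigma J$, and $\theta:\Delta\to\Gamma$ is a map over a
signature $\Omega\supseteq\Sigma$, then $\Delta\Vdash_\Omega J\theta$. In
particular, weakening is admissible.
\end{lem}
\begin{proof}
We use induction on the height of the derivation. The cases of \rn{Type} and
of constants hold because $\Delta$ is valid and signatures are closed. The
cases of variables and of \rn{Assumed} hold by the definition of a map. For
\rn{App}, \rn{Conv}, \rn{Unlock} and \rn{Certified}, apply the induction
hypothesis to the premises of the form $\Gamma\Vdash J'$ and reapply the rule.
In \rn{Certified}, the substitution of the rule is composed with $\theta$, and
the answer of the oracle is unchanged.

The other rules extend $\Gamma$ by $x\of\sigma$ or by $\varphi$. In the first
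case, Lemma~\ref{lem:inv}(1) and the induction hypothesis show that
$\Delta,y\of\sigma\theta$ is valid for a fresh $y$. We conclude by the
induction hypothesis and the same rule, provided that
\begin{equation}\label{eq:lift}
\theta[x\mapsto y]:(\Delta,y\of\sigma\theta)\to(\Gamma,x\of\sigma)
\qquad\text{and}\qquad
\theta:(\Delta,\varphi\theta)\to(\Gamma,\varphi)
\end{equation}
are maps. To secure this, we run the induction twice. The first run treats
only \emph{renamings}, the maps which send each entry of $\Gamma$ literally to
an entry of $\Delta$. If $\theta$ is a renaming, so are the substitutions
\eqref{eq:lift}. This run proves weakening. The second run treats all maps,
and \eqref{eq:lift} now follows from weakening, \rn{Decl} and \rn{Assumed}.
\end{proof}

We shall use the following maps. If $\Gamma\Vdash N:\sigma$, then $[N/x]$ is a
map $\Gamma\to(\Gamma,x\of\sigma)$. If $\Gamma\Vdash\varphi$, the identity is a
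map $\Gamma\to(\Gamma,\varphi)$. The identity is also a map
$(\Gamma,\varphi')\to(\Gamma,\varphi)$ when $\varphi\simeq\varphi'$, and a map
$(\Gamma,x\of\sigma')\to(\Gamma,x\of\sigma)$ when $\sigma\simeq\sigma'$ and
both contexts are valid.

\begin{lem}[Classifiers]\label{lem:class}
Suppose that $\Gamma\Vdash T:A$.
\begin{enumerate}
\item Either $A=\Kind$ or $\Gamma\Vdash A:s$ for some $s$.
\item If $\Gamma\Vdash T':A'$ and $A'\simeq A$, then $\Gamma\Vdash T':A$.
\item If $\Gamma\Vdash T:B$, then $B\simeq A$.
\end{enumerate}
Moreover, the rules \rn{FLock$^{\mathsf h}$} and \rn{OLock$^{\mathsf h}$} are
invertible.
\end{lem}
\begin{proof}
(1) We use induction on the derivation. The cases \rn{Type}, \rn{Pi},
\rn{FLock$^{\mathsf h}$} and \rn{Conv} are immediate. For \rn{Decl}, use
Lemma~\ref{lem:inv}(1) and weakening. For \rn{Abs} and
\rn{OLock$^{\mathsf h}$}, apply \rn{Pi} and \rn{FLock$^{\mathsf h}$} to the
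induction hypothesis. For \rn{App}, inverting the induction hypothesis gives
$\Gamma,x\of\sigma\Vdash A:s$, and we apply the map $[N/x]$. For \rn{Unlock},
it gives $\Gamma,\varphi\Vdash\rho:\Type$, and we apply the identity map
$\Gamma\to(\Gamma,\varphi)$.

(2) This follows from (1) and \rn{Conv}, since $\Kind$ is convertible only to
itself.

(3) Use induction on $T$, comparing the two rule instances given by
Lemma~\ref{lem:inv}(2). A name is declared only once. For applications and
unlocks, use Lemma~\ref{lem:inj}. In the other cases the classifier is fixed,
or is built from that of the body.

The invertibility of \rn{FLock$^{\mathsf h}$} is Lemma~\ref{lem:inv}(2). If
$\Gamma\Vdash\Lk_\varphi[M]:\Lk_\varphi[\rho]$, then Lemmas~\ref{lem:inv}
and~\ref{lem:inj} give $\Gamma,\varphi\Vdash S:\sigma$ and
$\Gamma,\varphi\Vdash M:\rho_0$ with $\rho_0\simeq\rho$. By (1) and inversion,
$\Gamma,\varphi\Vdash\rho:\Type$, so \rn{Conv} gives
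$\Gamma,\varphi\Vdash M:\rho$.
\end{proof}

\begin{thm}[Embedding]\label{thm:emb}
Every judgement derivable in \LLFP\ is derivable in \LLFH.
\end{thm}
\begin{proof}
We show that the five rules proper to \LLFP\ are admissible in \LLFH. For
\rn{FLock} and \rn{OLock}, weaken the premises by $\varphi$. For \rn{Top}, use
\rn{Certified} with $\Sigma_0=\Sigma$, $\Gamma_0=\Gamma$ and the identity
substitution, and then \rn{Unlock}.

In a guarded rule, weakening, \rn{Assumed} and \rn{Unlock} turn the second
premise into $\Gamma,\varphi\Vdash\Un_\psi[N]:\tau$. Hence $[\Un_\psi[N]/x]$
is a map $(\Gamma,\varphi)\to(\Gamma,x\of\tau,\varphi)$, and it fixes
$\varphi$. Invert the lock rule on the first premise, apply this map to the
two resulting judgements, and reapply the lock rule.
\end{proof}

\section{Metatheory of \LLFP}\label{sec:meta}

\subsection{Confluence}
The second reduction rule compares two copies of $\varphi$, so a step in one
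copy can destroy a redex. This is harmless for terminating expressions.

\begin{thm}[Confluence]\label{thm:conf}
If $T$ is strongly normalising, then any two reducts of $T$ have a common
reduct.
\end{thm}
\begin{proof}
By Newman's Lemma, applied to the set of reducts of $T$, it suffices to check
local confluence on raw expressions. Contractions of disjoint redexes commute.
So consider a redex $R$ and a step properly inside it.

If $R=(\lambda x\of\sigma.M)\,N$, the inner step yields some
$(\lambda x\of\sigma'.M')\,N'$. Both this and $M[N/x]$ reduce to $M'[N'/x]$.

Let $R=\Un_\varphi[\Lk_\varphi[M]]$. If the inner step is $M\to M'$, both
results reduce to $M'$. Otherwise the step lies in one copy of $\varphi$.
Repeat it in the other copy and contract the restored redex, obtaining $M$.
\end{proof}

\subsection{Strong Normalisation}

\begin{thm}[Strong normalisation]\label{thm:sn}
If $\Gamma\vdash T:A$ or $\Gamma\Vdash T:A$, then $T$ is strongly normalising.
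\end{thm}
\begin{proof}
By Lemma~\ref{lem:simple}, $T^*$ is simply typed. By Lemma~\ref{lem:sim}, an
infinite reduction from $T$ would give one from $T^*$.
\end{proof}

Items (1) and (2) of Theorem~\ref{thm:main} follow. Their proofs use neither
subject reduction nor Section 3.2.

\subsection{Subject Reduction}

\begin{thm}[Subject reduction]\label{thm:sr}
If $\Gamma\Vdash T:A$ and $T\to T'$, then $\Gamma\Vdash T':A$.
\end{thm}
\begin{proof}
We use induction on $T$, for all $\Gamma$ and $A$. By Lemmas~\ref{lem:inv}(2)
and~\ref{lem:class}(2), we may assume that the last rule is the one for the
outermost constructor of $T$. It is also enough to type $T'$ up to conversion.

\emph{$T$ is the contracted $\beta$-redex $(\lambda x\of\sigma.M)\,N$.} The
premises give $\lambda x\of\sigma.M$ a type $\Pi x\of\sigma'.\tau'$ and give
$N$ the type $\sigma'$, and $A=\tau'[N/x]$. By inversion and injectivity,
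$\Gamma,x\of\sigma\Vdash M:\tau$ with $\sigma\simeq\sigma'$ and
$\tau\simeq\tau'$. Also $\Gamma\Vdash\sigma:\Type$, so $\Gamma\Vdash N:\sigma$.
The map $[N/x]$ gives $\Gamma\Vdash M[N/x]:\tau[N/x]$, and $\tau[N/x]\simeq A$.

\emph{$T$ is the contracted redex $\Un_\varphi[\Lk_\varphi[M]]$.} The premises
are $\Gamma\Vdash\Lk_\varphi[M]:\Lk_\varphi[A]$ and $\Gamma\Vdash\varphi$.
Inverting the lock rule gives $\Gamma,\varphi\Vdash M:A$. Apply the identity
map $\Gamma\to(\Gamma,\varphi)$.

\emph{The step lies in either part of an application, or in the body of a
binder, lock or unlock.} Apply the induction hypothesis to the premise that
types this component, and reapply the rule. The classifier changes at most
from some $B[N/x]$ to $B[N'/x]$ with $N\to N'$.

\emph{The step is $\sigma\to\sigma'$ in the domain of a binder.} By
Lemma~\ref{lem:inv}(1) and the induction hypothesis,
$\Gamma\Vdash\sigma':\Type$. Transport the premise along the identity map
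$(\Gamma,x\of\sigma')\to(\Gamma,x\of\sigma)$ and reapply the rule.

\emph{The step changes the subscript of a lock from $\varphi=\Pd(S\of\sigma)$
to $\varphi'=\Pd(S'\of\sigma')$.} From the premise
$\Gamma,\varphi\Vdash S:\sigma$ we obtain $\Gamma,\varphi\Vdash S':\sigma'$.
If the step is in $S$, this is the induction hypothesis. If it is in $\sigma$,
use Lemma~\ref{lem:class}(1), the induction hypothesis for $\sigma$, and
\rn{Conv}. Transport this judgement and the other premise along the identity
map $(\Gamma,\varphi')\to(\Gamma,\varphi)$, and reapply the rule.

\emph{The step changes the subscript of $\Un_\varphi[M]$ to $\varphi'$.} We
have $\Gamma\Vdash M:\Lk_\varphi[A]$, so
$\Gamma\Vdash\Lk_\varphi[A]:\Type$ by Lemma~\ref{lem:class}(1). The argument
of the previous case used the induction hypothesis only for $S$ and $\sigma$,
so it gives $\Gamma\Vdash\Lk_{\varphi'}[A]:\Type$. Hence
$\Gamma\Vdash M:\Lk_{\varphi'}[A]$ by \rn{Conv}. Since
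$\Gamma\Vdash\varphi'$, the rule \rn{Unlock} applies.
\end{proof}

Item (3) of Theorem~\ref{thm:main} follows from Theorems~\ref{thm:emb}
and~\ref{thm:sr} and Lemma~\ref{lem:class}(3). This completes the proof of the
main theorem.

\subsection{Expressivity}
Passing to \LLFH\ adds no judgements of \LF, and an unlock at top level still
needs the consent of the oracle. Here \LF\ means the common rules, restricted
to expressions without locks and unlocks.

\begin{prop}[Conservativity]
\LLFH, and hence \LLFP, is conservative over \LF.
\end{prop}
\begin{proof}
Replace every $\Lk_\varphi[T]$ and $\Un_\varphi[T]$ by $T$, and delete side
conditions from contexts. This commutes with substitution and turns $\simeq$
into $\beta$-conversion. Each common rule remains a rule of \LF. For the lock
rules, \rn{Unlock} and the extension of a context by $\varphi$, the conclusion
becomes identical to the first premise. The other premises of these rules can
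be discarded.
\end{proof}

\begin{prop}[Soundness of unlock]
Let $\Gamma\Vdash_\Sigma\Un_{\Pd(S\of\sigma)}[M]:\rho$, where $\Gamma$ contains
no side conditions. Suppose that $\Pd$ satisfies clauses (a) and (b) of
Definition~\ref{def:wb}, with validity and typing understood in \LLFH. Then
$\Pd(\Gamma\vdash_\Sigma S':\sigma')$ for some $S'\simeq S$ and
$\sigma'\simeq\sigma$.
\end{prop}
\begin{proof}
By inversion $\Gamma\Vdash\Pd(S\of\sigma)$, and the last rule must be
\rn{Certified}. Rename its context $\Gamma_0$ apart from $\Gamma$. Then
$\Gamma,\Gamma_0$ is valid by weakening, and (a) gives
$\Pd(\Gamma,\Gamma_0\vdash_\Sigma S_0:\sigma_0)$. Using (b), substitute
$x\theta$ for each variable $x$ of $\Gamma_0$, from left to right. This yields
$\Pd(\Gamma\vdash_\Sigma S_0\theta:\sigma_0\theta)$.
\end{proof}

\section{Case Studies}\label{sec:cases}

We now show that the typing hypothesis in Theorem~\ref{thm:main}(1) cannot be
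dropped, and that $\Vdash$ cannot be replaced by $\vdash$ in the conclusion of
Theorem~\ref{thm:main}(3). Throughout, the signature begins with
$o\of\Type,\ c\of o$, and $\varphi=\Pd(c\of o)$.

\subsection{Raw terms \`a la Klop}

\begin{prop}
Reduction is not confluent on raw objects.
\end{prop}
\begin{proof}
For objects $X,Y$, and with $w$ fresh, put
\[
D(X,Y)=\Un_{\Pd(X\of o)}[\Lk_{\Pd(Y\of o)}[c]],\qquad
W_X=\lambda w\of o.D(X,w\,w),\qquad C_X=W_X\,W_X .
\]
Then $D(X,X)\to c$ and $C_X\to D(X,C_X)$. Let $V=\lambda v\of o.C_{v\,v}$ and
$E=V\,V$. We have
\[
E\to C_E\to D(E,C_E)\to D(C_E,C_E)\to c,
\qquad\text{and therefore also}\qquad E\to C_E\reds C_c .
\]
Since $c$ is normal, it remains to show that $C_c$ does not reduce to $c$. Let
$\mathcal R$ be the least set containing $C_c$ and closed under
$Y\mapsto D(c,Y)$. Clearly $c\notin\mathcal R$. As $W_c$ is normal, the only
step from $C_c$ leads to $D(c,C_c)$. For $Y\in\mathcal R$ the term $D(c,Y)$ is
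not a redex, because $Y\neq c$, so every step from it lies inside $Y$. By
induction, $\mathcal R$ is closed under reduction.
\end{proof}

\subsection{Convertible side conditions}
The guarded rules work up to conversion, whereas well-behaved predicates need
only be closed under reduction.

\begin{prop}\label{prop:cex1}
Subject reduction fails in \LLFP\ for a well-behaved predicate.
\end{prop}
\begin{proof}
Let $\Pd(\Gamma\vdash S:\sigma)$ hold exactly when $S=c$ and $\sigma=o$. This
predicate is well-behaved, since $c$ and $o$ are closed and normal. Put
$\psi=\Pd((\lambda y\of o.y)\,c\,\of\,o)$, so that $\psi\simeq\varphi$, and
declare $z\of\Lk_\psi[o]$. From $y\of o\vdash\Lk_\varphi[y]:\Lk_\varphi[o]$,
the rules \rn{OGuard} and \rn{Top} give
\[
\vdash\Un_\varphi[\Lk_\varphi[\Un_\psi[z]]]:o .
\]
This term reduces to $\Un_\psi[z]$. Apart from \rn{Conv}, only \rn{Top} has an
unlock as its subject, and $\Pd$ rejects $(\lambda y\of o.y)\,c$. So the
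reduct has no type.
\end{proof}

\subsection{Unlocks in dependent types}
The previous example would disappear if predicates were closed under
conversion, and its normal form is typable. The next example has neither
weakness.

\begin{thm}\label{thm:cex2}
Let $\Pd$ be the predicate that never holds, which is well-behaved and closed
under conversion. There is a closed well-typed object of \LLFP\ whose only
proper reduct is normal and has no type in any context.
\end{thm}
\begin{proof}
Write $\Lk,\Un$ for $\Lk_\varphi,\Un_\varphi$. Extend the signature by
\[
z:\Lk[o],\qquad b:\Lk[o]\to\Type,\qquad g:\Pi y\of o.\,b\,\Lk[y],\qquad
f:\tau\to o,\qquad\text{where }\tau=b\,\Lk[\Un[z]].
\]
The signature is valid: \rn{OLock} gives $y\of o\vdash\Lk[y]:\Lk[o]$, and
\rn{OGuard} then gives $\vdash\Lk[\Un[z]]:\Lk[o]$. Put $N=\Lk[g\,\Un[z]]$. Two
further uses of \rn{OGuard} yield
\[
\frac{y\of o\vdash\Lk[g\,y]:\Lk[b\,\Lk[y]]\qquad\vdash z:\Lk[o]}{\vdash N:\Lk[\tau]}
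\qquad\qquad
\frac{x\of\tau\vdash\Lk[f\,x]:\Lk[o]\qquad\vdash N:\Lk[\tau]}{\vdash\Lk[f\,\Un[N]]:\Lk[o]}\,.
\]
The only redex in $\Lk[f\,\Un[N]]$ is $\Un[N]$. Contracting it gives the normal
term $\Lk[f\,(g\,\Un[z])]$.

We claim that no judgement $\Gamma\vdash\Lk[f\,(g\,Z)]:\rho$ is derivable when
$Z$ is $\Un[z]$ or a variable. Otherwise, take a derivation of least height
among all such $\Gamma$, $Z$ and $\rho$. Its last rule is not \rn{Conv}. Nor
is it \rn{OGuard}: the only subterm of $f\,(g\,Z)$ that can be an unlock is
$Z$, so the first premise would have subject $\Lk[f\,(g\,Z)]$ or
$\Lk[f\,(g\,x)]$, against minimality. Hence the last rule is \rn{OLock}, and
$f\,(g\,Z)$ is typed in $\Gamma$.

Apart from \rn{Conv}, applications are typed only by \rn{App}, and constants
only by \rn{Decl}. Therefore $Z$ is typed in $\Gamma$. Moreover, by
Lemma~\ref{lem:inj}, the type $b\,\Lk[Z]$ of $g\,Z$ is convertible to the
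domain $\tau$ of $f$, whence $\Lk[Z]\simeq\Lk[\Un[z]]$. Since \rn{Top} never
applies, $\Un[z]$ has no type, so $Z$ is a variable $y$. Now erase all locks,
unlocks and type annotations. This sends $\simeq$ on objects to
$\beta$-conversion on untyped $\lambda$-terms, with constants read as further
variables. We obtain $y=_\beta z$, which is false.
\end{proof}

In \LLFH\ the reduct is typed at once. Under the hypothesis $\varphi$ we have
$\Un[z]:o$, hence $g\,\Un[z]:\tau$, and hence $f\,(g\,\Un[z]):o$.

\section{Concluding remarks: from Guards to Hypotheses}

Normalisation and confluence of well-typed \LLFP\ expressions depend only on
the simply typed skeleton of the system. Subject reduction depends on how an
unlock is justified. By Theorem~\ref{thm:cex2}, no further closure condition
that the empty predicate satisfies can restore it, so the typing rules have to
change. Recording side conditions in the context is enough, and by
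Theorem~\ref{thm:emb} every existing \LLFP\ signature and derivable judgement
remains valid.

We do not claim that \LLFH\ is the least extension of \LLFP\ closed under
reduction. For instance, independent locks commute in \LLFH, a principle that
\cite{HLMS} proposes as an optional addition. It would be interesting to find
a natural system lying strictly between the two.

\end{document}
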